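# Exact quenched complexity of equilibria near the cavity point for Lotka–Volterra equations with independent interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the uninvadable equilibria of the generalized Lotka–Volterra equations with independent Gaussian interactions. For every variability $\sigma>\sqrt2$, we prove that the replica symmetric formula of Ros, Roy, Biroli and Bunin is the exact quenched complexity on an interval of diversities around the cavity value $\phi_{\rm cav}$. For $\sigma$ in an interval above $\sqrt2$, we obtain the exact growth rate of the total number of equilibria. It behaves as $(\sigma-\sqrt2)^2/16$ at the transition. We also correct the accepted picture, in which quenched and annealed complexities agree for $\phi<\phi_{\rm cav}$: they differ at every diversity in $(0,1)$ other than $\phi_{\rm cav}$.

## 1. Introduction

A large ecosystem with strongly heterogeneous interactions can have exponentially many equilibria. Their mean number is accessible through the Kac–Rice formula, but it may be controlled by very rare interaction matrices. The growth rate of the typical number, called the quenched complexity, is much harder to obtain.

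For Lotka–Volterra equations with uncorrelated couplings, it was computed in [1,2] with the replica method under a replica symmetric (RS) assumption, whose validity was left open. The RS equations were solved above the diversity $\phi_{\rm cav}$ of the cavity solution [3]. Below it, they were regarded as inapplicable and the annealed value was used. The extension to correlated couplings [4] also expects quenched and annealed values to agree on that side.

Other non-gradient models have been treated with replicas [5,6]. Rigorous results include the mean number of equilibria of random neural networks [7], and concentration around the mean in an isotropic model [8].

In this work we prove the RS formula near $\phi_{\rm cav}$, on both sides, and show that the annealed value is wrong on both sides. We compute moments conditioned on an iterative algorithm, a strategy due to Bolthausen [9] and developed for the perceptron in [10–12]. We also use one-constraint-at-a-time estimates in the spirit of [13]. Three further ingredients are needed:

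- an entropy inequality that removes the history of the iteration;
- estimates that remain uniform at the transition;
- a passage from approximate to exact equilibria.

Section 2 defines the model. Section 3 derives a general upper bound, and Section 4 analyses the self-consistent equations. The theorems are in Section 5 and the conclusions in Section 6. The appendices contain the technical proofs.

## 2. The model and its multiple equilibria phase

### 2.1 Equilibria as fixed points

The abundances of $S$ species obey $\dot N_i=N_iF_i$, where
$$F_i=\kappa-N_i-\frac\mu S\sum_jN_j+\sigma\sum_jJ_{ij}N_j .$$
Here $\kappa>0$ and the $J_{ij}$ are independent $\mathsf N(0,1/S)$ variables. This is the case $\gamma=0$ of [1].

An uninvadable equilibrium satisfies $N_i\ge0$, $F_i\le0$ and $N_iF_i=0$. Its diversity is $\phi=|I|/S$, where $I$ is its support. With $x=N+F$ and $h=\kappa-\mu S^{-1}\sum_jN_j$, these conditions become
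$$x=h\mathbf 1+Ju,\qquad u=\sigma x_+ .\tag{1}$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product $S^{-1}\sum_i$ of vectors and its norm, and also for those of $L^2$. The Euclidean norm is $|\cdot|$. Equation (1) is homogeneous, so we normalize $\|u\|=1$. A solution rescales to an equilibrium exactly when $h+\mu(x_+,\mathbf 1)>0$. Our upper bounds count all solutions of (1), so they hold for every $\mu$.

With high probability (w.h.p.), all normalized solutions have $|h|\le C$. Indeed, $\|J\|_{\rm op}\le3$ bounds $h$ from above. If $h$ is very negative, then $|I|\le9S/h^2$. All principal submatrices of that size have norm below $1/\sigma$, which contradicts (1).

### 2.2 Counting equilibria: quenched and annealed complexity

Let $\mathcal N(\mathcal C)$ count the uninvadable equilibria with diversity in $\mathcal C$. Take the upper limit in probability of $S^{-1}\log\mathcal N([\phi-\delta,\phi+\delta])$ and then let $\delta\to0$. Call the result $\overline\Sigma(\phi)$. If the lower limit gives the same value, we denote it by $\Sigma^{(Q)}(\phi)$.

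Almost surely $\mathcal N\le2^S$. A positive $\Sigma^{(Q)}$ is therefore also the limit of $S^{-1}\mathbb E\log\max(\mathcal N,1)$.

The determinant term of [1] is $d(\phi)=0$ for $\sigma^2\phi\le1$, and otherwise
$$d(\phi)=\frac1{2\sigma^2}-\frac\phi2+\frac\phi2\log(\sigma^2\phi).$$
In the variable $x$, the annealed Kac–Rice expression of [1] reads
$$\Sigma^{(A)}(\phi)=d(\phi)-\inf\big\{{\rm KL}(P\,\|\,\mathsf N(h,1)):\ h\in\mathbb R,\ \sigma^2\mathbb E_Px_+^2=1,\ P(x>0)=\phi\big\}.$$

### 2.3 The cavity point

Let $\xi$ be standard normal, with distribution function $\Phi$. Let $n_\Delta$ be the $\mathsf N(0,\Delta)$ density, $\theta$ the step function, and $w_k(h)=\mathbb E(h+\xi)_+^k$. The cavity solution is
$$\sigma^2w_2(h_*)=1,\qquad\phi_{\rm cav}=\Phi(h_*).$$
It is bounded when $\mu>\mu_*(\sigma):=-h_*/w_1(h_*)$. This threshold increases with $\sigma$ and vanishes at $\sqrt2$.

We fix $\sigma_1>\sqrt2$, take $\sigma\in(\sqrt2,\sigma_1]$, and put $\varepsilon=\sigma-\sqrt2$. Constants are uniform in this range. For standard normals $\xi,\xi'$ with correlation $q$, set
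$$R(q)=\sigma^2\,\mathbb E(h_*+\xi)_+(h_*+\xi')_+,\qquad\Lambda(q)=\frac{1-R(q)}{1-q}-1 .$$

**Lemma 1.** $\Lambda$ has a unique zero $q_*=1-v_*^2$, and $q_*\gtrsim1$. Moreover,
$$\Lambda(q)\asymp v_*-\sqrt{1-q},\qquad v_*\asymp|h_*|\asymp\sigma^2\phi_{\rm cav}-1\asymp1-R'(q_*)\asymp\varepsilon .$$

*Proof.* We have $R''(q)=\sigma^2e^{-h_*^2/(1+q)}/(2\pi\sqrt{1-q^2})$. Hence
$$\Lambda'(q)=\int_0^1tR''(1-t(1-q))\,dt\asymp(1-q)^{-1/2}.$$
Also $\Lambda(0)<0$, and $\Lambda(1)=\sigma^2\phi_{\rm cav}-1=-\sigma^2h_*w_1(h_*)\asymp\varepsilon$. Finally, $q_*=R(q_*)\ge R(0)$ and $1-R'(q_*)=v_*^2\Lambda'(q_*)$. ∎

## 3. Getting the quenched complexity: a conditioned Kac–Rice calculation

### 3.1 Revealing part of the matrix

Write $J=\sqrt{1-s}\,J_0+\sqrt s\,J'$ with independent copies $J_0,J'$ and a small $s>0$. A *program* starts from constant vectors. At each step it applies $J_0$ or $J_0^T$ to an input, which is an entrywise, analytic, polynomially bounded function of the earlier outputs.

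We use the Master Theorem of [14, Section 2]. It states that empirical averages of polynomially bounded functions of finitely many such vectors converge almost surely. The limiting variables follow the rules
$$J_0f\to\zeta(f)+\eta^*f,\qquad J_0^Tg\to\eta(g)+\zeta^*g .$$
Here $\zeta$ and $\eta$ are independent centred Gaussian families. They are isometric on the spans $M$ and $G$ of the inputs of $J_0$ and $J_0^T$, respectively, and $\zeta^*,\eta^*$ are their adjoints.

The variables $\zeta(f)$ and $\eta(g)$ are linear combinations of program vectors, so later steps may use them. By analyticity, any linear relation among limiting inputs also holds at finite $S$.

Given a finite program, Gaussian conditioning yields
$$J_0=\hat J+P_G^\perp\tilde JP_M^\perp,\qquad\hat Ju\to\zeta(P_Mu)+P_G\eta^*u,$$
where $\tilde J$ is an independent copy of $J_0$.

### 3.2 Profiles and their cost

A *profile* $P$ consists of $h\in[-C,C]$ and a conditional law of $x$ given the limiting variables. We put $\phi(P)=P(x>0)$.

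Weak limits may lose part of $\|u\|^2=1$. We retain this part as mass at $+\infty$. It contributes to expectations of functions growing like $x^2$, including the Gaussian log-densities inside relative entropies. With this convention profiles form a compact set. The Gibbs inequality and Talagrand's Gaussian transport inequality [15] remain valid.

Suppose that $M$ and $G$ are finite-dimensional and that their elements are measurable with respect to $\mathcal A=\sigma(\zeta(M),\eta(G))$. Put
$$r=x-h-\sqrt{1-s}\,[\zeta(P_Mu)+P_G\eta^*u],\qquad V=1-(1-s)\|P_Mu\|^2,$$
and define the cost
$$K^s_{M,G}(P)=-{\rm Ent}(x|\mathcal A)+\tfrac12\log2\pi V+\frac{\|P_G^\perp r\|^2}{2V}+\frac{\|P_Gr\|^2}{2s}.\tag{2}$$
It is nonnegative and lower semicontinuous in $P$.

**Lemma 2.** Adding an $\mathcal A$-measurable direction to $M$ or to $G$ cannot decrease the cost.

*Proof.* First add a unit vector $f\perp M$, and let $c=\sqrt{1-s}\,(u,f)$. The variable $\zeta(f)$ is independent of $\mathcal A$. The cost changes by
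$${\rm I}(x;\zeta(f)|\mathcal A)-\mathbb E\log\frac{n_{V-c^2}(P_G^\perp r-c\zeta(f))}{n_V(P_G^\perp r)},$$
where ${\rm I}$ is mutual information. The ratio has mean one over an independent $\zeta(f)$, so the Gibbs inequality shows that the change is nonnegative.

Now add a unit vector $g\perp G$. Put $t=(u,\eta(g))$ and $V_0=1-\|P_Mu\|^2$. Testing with a multiple of $\eta(g)P_M^\perp u$ gives ${\rm I}(x;\eta(g)|\mathcal A)\ge t^2/2V_0$. The change is therefore at least
$$\frac{t^2}{2V_0}+\frac{((r,g)-\sqrt{1-s}\,t)^2}{2s}-\frac{(r,g)^2}{2V}.$$
This is nonnegative by Cauchy–Schwarz, since $V=s+(1-s)V_0$. ∎

### 3.3 The upper bound

Consider an infinite program. Call $(f,g)$ a *fixed pair* if $f$ and $g$ are $L^2$ limits of elements of the respective input spans, and are functions of $\zeta(f),\eta(g)$. We take $\|g\|=1$ or $g=0$.

Put $p=(u,f)/\|f\|^2$, with $p=0$ if $f=0$, and $t=(u,\eta(g))$. For $M=\mathbb Rf$ and $G=\mathbb Rg$, the limit $s\to0$ of (2) is
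$$K_{f,g}(P)={\rm KL}\big(P\,\|\,\mathsf N(h+p\zeta(f)+tg,\ 1-p^2\|f\|^2)\big),\tag{3}$$
conditionally on $\zeta(f),\eta(g)$, provided that $(g,x-h-p\zeta(f))=t$. Otherwise the limit is $+\infty$. If the variance in (3) vanishes, we set the cost to zero. For our pairs this can only happen when $\phi(P)=1$.

**Proposition 3.** Let $K$ be the maximum of $K_{0,0}$ and finitely many costs $K_{f,g}$. Then
$$\overline\Sigma(\phi)\le d(\phi)-\min\{K(P):\phi(P)=\phi\}.$$

*Proof.* Let $M_j,G_j$ be the spans after $j$ steps. Start from $(\mathbb Rf,\mathbb Rg)$ and add the inputs in order. Lemma 2 gives
$$K^s_{\mathbb Rf,\mathbb Rg}\le K^s_{M_j+\mathbb Rf,\,G_j+\mathbb Rg}.$$
The enlarged spaces have the same closures as the $M_j,G_j$, and generate the same limiting sigma-field. Projections and conditional entropies converge along increasing sequences. Therefore
$$K^s_{\mathbb Rf,\mathbb Rg}(P)\le\lim_jK^s_{M_j,G_j}(P).\tag{4}$$

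Appendix C bounds the conditional expected number of solutions with profile near $P$ by $\exp S(d(\phi(P))-K^s_{M_j,G_j}(P)+\delta)$. Choose $j$ and a neighbourhood for each $P$, take a finite subcover, and apply Markov's inequality. Then let $s\to0$, using compactness and lower semicontinuity. Profiles of finite cost have no atom at zero, so $\phi(P)$ is continuous at them. ∎

## 4. Solving the self-consistent equations

### 4.1 The replica symmetric equations

The unknowns are $(h,v,\alpha,b)$, and $\lambda$ is conjugate to the diversity. Let $q=1-v^2$. Take independent $\omega\sim\mathsf N(0,q)$ and $Y\sim\mathsf N(0,1)$, and put $X=(h+\omega)/v$. The single-species law of $z=x/v$ is
$$\pi(dz)=\Omega^{-1}n_1(z-X)\exp\big(\lambda\theta(z)+bYz_+-\tfrac\alpha2z_+^2\big)\,dz .$$
We write $\langle\cdot\rangle$ and ${\rm Var}$ for its mean and variance, and $\Gamma=\langle z\rangle-X$. The equations are
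$$\sigma^2v^2\,\mathbb E\langle z_+^2\rangle=1,\qquad\sigma^2\,\mathbb E\,{\rm Var}\,z_+=1,\qquad\mathbb E\Gamma=0,\qquad\sigma^2\,\mathbb E\Gamma^2=b^2.\tag{5}$$

Average the identity $\langle1-z(z-X)+bYz_+-\alpha z_+^2\rangle=0$ and integrate by parts in $\omega$ and $Y$. With (5), this gives
$$\mathbb E\,{\rm Var}\,z=1-\alpha/\sigma^2.\tag{6}$$

Set $\phi_\lambda=\mathbb E\langle\theta(z)\rangle$ and $\mathcal K_\lambda=\mathbb E\,{\rm KL}(\pi\|\mathsf N(\langle z\rangle,1))$. Expanding $\log\pi$ gives
$$\Sigma_{\rm RS}(\lambda):=d(\phi_\lambda)-\mathcal K_\lambda=d(\phi_\lambda)-\lambda\phi_\lambda+\mathbb E\log\Omega+\frac{\alpha}{2\sigma^2v^2}-\frac{b^2}{2\sigma^2}.\tag{7}$$

These are the quenched equations and the complexity of [1, Section 4.1]. The variables there are
$$\hat\phi=-\lambda,\quad r^2=1+\alpha,\quad x_2=rx_1=-h/v,\quad\beta_2=-q/v^2,\quad\beta_2-\beta_1=b^2 .$$

### 4.2 A solution on each side of the cavity point

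Fix $A>0$ and assume $0<|\lambda|\le A\varepsilon$. Until Appendix C, $o(1)$ refers to $\lambda\to0$, uniformly in $\sigma$. In particular, $\lambda^2=o(\varepsilon)$. Define
$$\bar u=\sigma v\langle z_+\rangle,\qquad g=\sigma\Gamma/b,\qquad u_*=\sigma v_*\,w_1\big((h_*+\omega_*)/v_*\big),$$
where $\omega_*\sim\mathsf N(0,q_*)$.

**Proposition 4** (Appendix A). For small $\lambda$ of either sign, (5) has a solution with
$$|h-h_*|\le|\lambda|^{1/2}v_*,\quad|v-v_*|\le|\lambda|^{1/4}v_*,\quad|\alpha|\lesssim|\lambda|v_*^2,\quad b\asymp|\lambda|.\tag{8}$$
It satisfies $0<\mathcal K_\lambda\lesssim\lambda^2v$. There is a program having $(\bar u,g)$ and $(u_*,0)$ as fixed pairs, with $\omega=\zeta(\bar u)$, $Y=\eta(g)$ and $\omega_*=\zeta(u_*)$.

From now on, $K=\max(K_{0,0},K_{u_*,0},K_{\bar u,g})$.

Regard $\pi$ as a profile that depends on the program only through $(\omega,Y)$. In the infinite program, $P_Mu=\bar u$. Stein's identity gives $\eta^*u=v\Gamma$. The right side of (4) thus tends to $\mathcal K_\lambda$ as $s\to0$, and so $K(\pi)=\mathcal K_\lambda$. In the same way, the cavity profile $\mathsf N(h_*+\omega_*,v_*^2)$ has cost zero.

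### 4.3 Global optimality

**Lemma 5** (Appendix B.1). Let $\phi(P)<1$ and $k=K_{u_*,0}(P)$. Then
$$|\phi(P)-\phi_{\rm cav}|\lesssim\sqrt{v_*k}+k^{3/4}.$$
If $k=o(v_*^2)$, then $\|u-u_*\|$, $\|x-h_*-\omega_*\|$ and ${\rm dist}(u,\mathbb Ru_*)$ all equal $v_*(1+o(1))$.

In particular, $|\phi_\lambda-\phi_{\rm cav}|\lesssim|\lambda|v$, and $d(\phi_\lambda)\asymp v^2\gg\mathcal K_\lambda$.

**Proposition 6** (Appendix B.2). For small $\lambda$, the function $\lambda\phi(P)-K(P)$ is maximized by $\pi$, and every maximizer has diversity $\phi_\lambda$.

**Proposition 7** (Appendix D). Let $\mu>\mu_*(\sigma_1)$ and let $\lambda$ be small. For every $\delta>0$, w.h.p.
$$\mathcal N([\phi_\lambda-\delta,\phi_\lambda+\delta])\ge e^{S(\Sigma_{\rm RS}(\lambda)-\delta)}.$$

## 5. The resulting complexity

### 5.1 Exactness of the replica symmetric formula

**Theorem 1.** Fix $A>0$, $\sigma_1>\sqrt2$ and $\mu>\mu_*(\sigma_1)$. There is $\lambda_0>0$ such that, for all $\sigma\in(\sqrt2,\sigma_1]$ and $0<|\lambda|\le\min(A\varepsilon,\lambda_0)$,
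$$\Sigma^{(Q)}(\phi_\lambda)=\Sigma_{\rm RS}(\lambda)>0 .$$
Set $\phi_0=\phi_{\rm cav}$ and $\Sigma_{\rm RS}(0)=d(\phi_{\rm cav})$. Then the formula also holds at $\lambda=0$, and the values $\phi_\lambda$ fill an interval with $\phi_{\rm cav}$ in its interior.

*Proof.* Propositions 3, 6 and 7 give the formula. They also show that $\phi_\lambda$ is the unique maximizer of the upper semicontinuous function $\lambda\phi+\overline\Sigma(\phi)-d(\phi)$. Hence $\phi_\lambda$ is continuous and monotone in $\lambda\ne0$. It tends to $\phi_{\rm cav}$ as $\lambda\to0$.

Comparison with the cavity profile gives $\lambda(\phi_\lambda-\phi_{\rm cav})\ge\mathcal K_\lambda>0$, so both sides of $\phi_{\rm cav}$ are reached. At $\phi_{\rm cav}$, the lower bound follows by letting $\lambda\to0$, and the upper bound follows from $K\ge0$. ∎

### 5.2 Quenched and annealed complexities meet only once

**Theorem 2.** For every $\sigma>\sqrt2$, every $\mu$, and every $\phi\in(0,1)$ with $\phi\ne\phi_{\rm cav}$, we have $\overline\Sigma(\phi)<\Sigma^{(A)}(\phi)$.

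*Proof.* Use the fixed pair $(1,0)$, which reveals the row sums $\zeta=\zeta(1)$. Let $P$ attain the minimum in Proposition 3, and put $c=\mathbb Eu\in(0,1)$. Then
$$K_{1,0}(P)-K_{0,0}(P)\ge\mathbb E\,{\rm KL}\big({\rm law}(\zeta|x)\,\|\,\mathsf N(c(x-h),1-c^2)\big),$$
with strict inequality if there is mass at infinity.

Suppose the left side vanishes. Then $\zeta=c(x-h)+\sqrt{1-c^2}\,\xi$ with $\xi$ independent of $x$. Since $\zeta$ is standard normal, characteristic functions show that $x-h$ is standard normal too. The normalization then forces $h=h_*$ and $\phi=\phi_{\rm cav}$, a contradiction.

Thus $K_{1,0}(P)>K_{0,0}(P)\ge d(\phi)-\Sigma^{(A)}(\phi)$. The last inequality also covers mass at infinity, which can be approximated by small masses at large $x$. ∎

So, for $\phi\neq\phi_{\rm cav}$, the mean number of equilibria comes from matrices whose row sums have an atypical distribution. The annealed branch proposed for $\phi<\phi_{\rm cav}$ in [1,2], and in [4] at $\gamma=0$, is a strict overestimate.

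### 5.3 The topology trivialization transition

**Theorem 3.** Let $\mu>0$. There are $A,C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$,
$$\frac1S\log\mathcal N([0,1])\ \longrightarrow\ \max_{|\lambda|\le A\varepsilon}\Sigma_{\rm RS}(\lambda)=\frac{\varepsilon^2}{16}+O(\varepsilon^3)$$
in probability. Moreover, w.h.p. every uninvadable equilibrium satisfies $|\phi-\phi_{\rm cav}|\le C\varepsilon^{3/2}$.

*Proof.* We first exclude large diversities. Take $\sigma=\sqrt2$ and $t=2\phi>1$. Apply the Gibbs inequality to $\frac12\theta(x)[\log t-(t-1)x^2]$ plus a multiple of $\theta(x)$, and optimize the multiple. This gives
$$K_{0,0}\ge d(\phi)+\phi\log\frac{\phi}{\Phi(h/\sqrt t)}+(1-\phi)\log\frac{1-\phi}{\Phi(-h)}.$$
For $h>0$, the last two terms have a positive sum because the denominators add up to less than one. For $h\le0$ the sum is positive as well, by $\log2\Phi(y)\le\sqrt{2/\pi}\,y$ and $\phi/\sqrt t>1-\phi$. By compactness, for each $c>0$ we have $\overline\Sigma<0$ on $[\frac12+c,1]$ when $\varepsilon$ is small.

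Next let $\delta=|\phi-\phi_{\rm cav}|\ge C\varepsilon^{3/2}$. Lemma 5 gives a cost $\gtrsim\delta^{4/3}$, while $d(\phi)\lesssim\varepsilon^2+\delta^2$. Thus $\overline\Sigma<0$ if $\delta$ is below a small constant. For the remaining small diversities, $d=0$ and the cost is positive. This proves the last assertion.

On the remaining interval, $0\le d'\le C'\varepsilon$. Choose $A>C'$. For $\phi>\phi_{A\varepsilon}$, Proposition 6 with $\lambda=A\varepsilon$ gives $\overline\Sigma(\phi)\le\Sigma_{\rm RS}(A\varepsilon)$. For $\phi<\phi_{\rm cav}$, we have $\overline\Sigma(\phi)\le d(\phi_{\rm cav})$. Theorem 1 now identifies the limit.

Since $|\phi_\lambda-\phi_{\rm cav}|\lesssim\varepsilon^2$, the maximum equals $d(\phi_{\rm cav})+O(\varepsilon^3)$. Finally, $\sigma^2\phi_{\rm cav}-1=\varepsilon/\sqrt2+O(\varepsilon^2)$, so $d(\phi_{\rm cav})=\varepsilon^2/16+O(\varepsilon^3)$. ∎

The amplitude $1/16$ replaces the value $0.037$ obtained in [1] from a quadratic fit.

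## 6. Conclusions

The RS prediction gives the exact typical number of equilibria near the cavity diversity for every $\sigma>\sqrt2$. Near the transition it gives the exact total number. The cavity point is an isolated contact between the quenched and annealed curves, and the RS branch continues through it.

We have not proved the RS formula at all diversities, nor determined the total complexity at large $\sigma$. Our intervals of validity are not numerically explicit. Correlated couplings are not treated, although Theorem 2 suggests re-examining the phase boundary of [4], which relies on the annealed branch.

## Appendix A. The single-species problem

### A.1 Bulk and boundary layer

In the region (8), the density of $X$ is $O(v)$ everywhere and is $\asymp v$ on $[-1,1]$. We write $\mathcal E$ for any function bounded by
$$C(e^{-cX^2}+v)\,e^{\delta(\omega^2+Y^2)},$$
where $\delta$ can be made small by reducing the tilts below. Then $\mathbb E|\mathcal E|^p\lesssim v$ for each of the finitely many $p\ge1$ that we use.

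Tilt $\mathsf N(X,1)$ by
$$t_0\theta(z)+t_1(z-X)+t_2(z-X)^2+t_3(z_+-X_+)+t_4(z_+-X_+)^2 .$$
Here $t_0,t_2,t_4$ are small, and $|t_1|,|t_3|$ are at most small multiples of $1+|\omega|+|Y|$.

Replacing $\theta(z)$ by $\theta(X)$ and $z_+$ by $\theta(X)z$ makes the weight Gaussian. It changes the weight only on the half-line not containing $X$. By Gaussian tail bounds, the log-normalization and each of its $t$-derivatives differ from these *bulk* values by at most $C\exp(-cX^2+C(t_1^2+t_3^2))$.

The law $\pi$ has $t_0=\lambda$, $t_3=bY-\alpha X_+$ and $t_4=-\alpha/2$. In the bulk, its variance differs from one by $O(\alpha)$. Taylor expansion in $t$ gives
$$\Gamma=bY\Phi(X)+\lambda\Phi'(X)-\alpha w_1(X)+\lambda^2\mathcal E,\qquad\chi^2(\pi\|\mathsf N(\langle z\rangle,1))=\lambda^2\mathcal E.\tag{9}$$
Likewise, cumulants of $(z,z_+)$ of order at least two differ by $\lambda\mathcal E$ from their values under $\mathsf N(X,1)$.

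The functions $g$, $\bar u$ and $\langle z_+\rangle-X_+$ are $O(1+|\omega|+|Y|)$. This follows from the expansion for $|t_3|\le1$, and from Gaussian tails otherwise.

### A.2 Existence

By Lemma 1,
$$1-\sigma^2\,\mathbb E\Phi(X)^2=1-R'(q_*)+o(v)\asymp v.\tag{10}$$
The estimates above give
$$\begin{aligned}
\sigma^2v^2\,\mathbb E\langle z_+^2\rangle&=\sigma^2w_2(h)+O(|\lambda|v),\\
\sigma^2\,\mathbb E\,{\rm Var}\,z_+&=1+\Lambda(1-v^2)+O(|h-h_*|+|\lambda|v),\\
\mathbb E\Gamma&=\lambda\,\mathbb E\Phi'(X)-\alpha\,\mathbb Ew_1(X)+O(\lambda^2v),\\
\sigma^2\,\mathbb E\Gamma^2-b^2&=-b^2(1-\sigma^2\,\mathbb E\Phi(X)^2)+\sigma^2\,\mathbb E(\lambda\Phi'(X)-\alpha w_1(X))^2+O(|\lambda|^3v).
\end{aligned}$$
Here $\mathbb E\Phi'(X)\asymp v$ and $\mathbb Ew_1(X)\asymp1/v$. The last mean square is $\asymp\lambda^2v$, because $\Phi'$ and $w_1$ are linearly independent on $[-1,1]$.

Choose the constant bounding $\alpha$ in (8) large, and then choose the range of $b/|\lambda|$ wide. The four equations change sign across the faces of the box in $h,v,\alpha,b$, respectively. The Poincaré–Miranda theorem gives a solution.

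The bound on $\mathcal K_\lambda$ follows from (9). It is positive because $\pi$ is not Gaussian.

### A.3 The program

By (5), $\|\bar u\|^2=q$ and $\|g\|=1$. Start from $f^0=\sqrt q$ and $g^0=1$, and iterate
$$(f^{j+1},g^{j+1})=(\bar u,g)\big(\zeta(f^j),\eta(g^j)\big).$$
The norms are preserved.

Expand in Hermite polynomials and use $1-c_1^kc_2^l\le k(1-c_1)+l(1-c_2)$. This bounds successive squared increments through the matrix of mean squared derivatives of $(\bar u,g)$.

Both diagonal entries equal $\sigma^2\mathbb E\,{\rm Cov}(z,z_+)^2\le1-cv$. The product of the off-diagonal entries is
$$\sigma^4\,\mathbb E({\rm Var}\,z_+)^2\ \mathbb E({\rm Var}\,z-1)^2=O(\lambda^2v)=o(v^2).$$
The spectral radius is below one, so the iteration converges in $L^2$. The iteration for $u_*$ converges because $R'(q_*)<1$. Interleaving the two proves Proposition 4.

## Appendix B. The variational estimates

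### B.1 Proof of Lemma 5

We may assume $k\le1$. Put $y=(u,u_*)\ge0$ and $V=1-y^2/q_*\le2(1-y)$.

The transport inequality couples $x$, within distance $\sqrt{2Vk}$, to $h+(y/q_*)\omega_*+\sqrt V\xi$. This variable has law $\mathsf N(h,1)$, so $\|u\|=1$ implies $|h-h_*|\lesssim\sqrt{Vk}$. Therefore
$$\|x-\tilde x\|\lesssim\sqrt{Vk},\qquad\tilde x=h_*+(y/q_*)\omega_*+\sqrt V\xi .$$

The squared distances of $u$ and $\sigma\tilde x_+$ from $\mathbb Ru_*$ are $V$ and $1-R(y)^2/q_*$. Comparing them gives $|R(y)-y|\lesssim V\sqrt k$. Hence $|\Lambda(y)|\lesssim\sqrt k$, and Lemma 1 gives
$$|\sqrt{1-y}-v_*|\lesssim\sqrt k .$$
This yields the three distance estimates.

Under the Gaussian law in (3), the mean conditional variance of $\theta(x)$ is $O(\sqrt V)$. The Gibbs inequality then gives
$$|\phi(P)-\Phi(h)|\lesssim(k\sqrt V)^{1/2}+k .$$
The bound $\sqrt V\lesssim v_*+\sqrt k$ finishes the proof.

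### B.2 Proof of Proposition 6

Suppose that $\lambda\phi(P)-K(P)\ge\lambda\phi_\lambda-\mathcal K_\lambda$. Then $K(P)=o(1)$, so $\phi(P)<1$. Lemma 5 improves this to $K(P)\lesssim\lambda^2v=o(v^2)$.

Put $\tilde z=z-\langle z\rangle$ and $U=(u-\bar u)/v$. In the variable $\tilde z$, the Gaussian law in $K_{\bar u,g}(P)$ is $\mathsf N(\beta,1+\tau)$, where
$$1-p^2q=v^2(1+\tau),\qquad\beta=\beta_0+\beta_1g+(p-1)\omega/v .$$
Here $\beta_0$ is the shift of $h/v$, and $\beta_1=\mathbb E_PYU$. The profile satisfies
$$\mathbb E_Pu^2=1,\qquad\mathbb E_PU^2=1+\tau+O(v^2\tau^2),\qquad\mathbb E_P\Xi=\beta_1-\mathbb Eg\beta,\tag{11}$$
where $\Xi=YU-g\tilde z$.

*Step 1: the parameters are small.* Apply Lemma 5 to $\pi$. Pythagoras' theorem and (6) give
$$\|\bar u-u_*\|+\|v\langle z\rangle-h_*-\omega_*\|=o(v).$$
Applying the lemma to $P$ now gives $\tau=o(1)$ and $\|\tilde z\|=1+o(1)$. The transport inequality for $K_{\bar u,g}$ then gives $\|\beta\|=o(1)$.

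Define
$$\bar\beta=|\beta_0|+|\beta_1|,\qquad\varpi=\bar\beta+|\tau|=o(1),\qquad\Theta=v|\tau|+\sqrt v\,\bar\beta .$$

*Step 2: the possible gain.* Let $\ell=\log[n_{1+\tau}(\tilde z-\beta)/n_1(\tilde z)]$. Let $Q$ be the conditional law proportional to $\pi e^\ell$, and put $k={\rm KL}(P\|Q)$. Expanding $\log\pi$ gives the identity
$$K_{\bar u,g}(P)=\mathcal K_\lambda+\lambda(\phi(P)-\phi_\lambda)+\frac b\sigma\mathbb E_P\Xi+k-\mathbb E\log\langle e^\ell\rangle .$$
By (6) and (11), $(b/\sigma)\mathbb E_P\Xi=-\alpha\tau/2\sigma^2+O(|\alpha|\tau^2)$.

The function $\log\langle e^\ell\rangle$ would vanish identically if $\pi$ were $\mathsf N(\langle z\rangle,1)$. Its derivatives in $(\beta,\tau)$ are therefore $\lambda\mathcal E$. At the origin:

- the $\beta$-derivative is zero;
- the $\tau$-derivative is $({\rm Var}\,z-1)/2$, with mean $-\alpha/2\sigma^2$;
- the second $\tau$-derivative is $\partial_X^3\Gamma/4+({\rm Var}\,z-1)^2/2$.

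Gaussian integration by parts in $X$, whose standard deviation is $\asymp1/v$, gives $\mathbb E\partial_X^3\Gamma=O(|\lambda|v^3)$. The terms linear in $\tau$ cancel. Our hypothesis on $P$ thus implies
$$k\lesssim(\lambda^2v+|\lambda|v^2)\tau^2+|\lambda|v\,(\bar\beta^2+\bar\beta|\tau|+|\tau|^3)=o(1)\,\Theta^2.\tag{12}$$

*Step 3: the constraints.* Under small tilts of $Q$, the mean conditional variances of $u^2/v$ and $U^2$ are $O(1)$. That of $\Xi$ is $O(v)$, because in the bulk $\Xi=(\sigma Y\theta(X)-g)\tilde z=\mathcal E\tilde z$. By the Gibbs inequality, the differences $\mathbb E_P-\mathbb E_Q$ of these three statistics are $O(\sqrt k)$, $O(\sqrt k)$ and $O(\sqrt{vk})$.

To compute $\mathbb E_Q-\mathbb E_\pi$, replace $\pi$ by $\mathsf N(X,1)$ and $Q$ by $\mathsf N(X+\beta,1+\tau)$, and replace $g$ by its leading term from (9). By A.1, the error is $O(|\lambda|v\varpi)$. In this Gaussian model:

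- For $\Xi$, Stein's identity in $Y$ gives $\beta_1(\sigma^2\mathbb E\Phi(X)^2+O(v\varpi))-\mathbb Eg\beta$.
- For $u^2/v$, we get $\sigma^2[w_2(h+v\beta_0)-w_2(h)]/v+O(|\beta_1|)$. Indeed, $p\omega+v\sqrt{1+\tau}\,\xi$ is standard normal.
- For $U^2$, we get $\tau\sigma^2\mathbb E\Phi(X)^2+O(v\tau^2+v\bar\beta+\bar\beta^2)$. To see this, expand the correlation function $R$, with $h$ in place of $h_*$, between $q$ and $pq$. Its second derivative there is $O(1/v)$.

Comparing with (11) and using (10), we obtain
$$v|\beta_1|\lesssim\sqrt{vk}+|\lambda|v\varpi,\qquad|\beta_0|\lesssim\sqrt k+|\beta_1|+|\lambda|v\varpi,$$
$$v|\tau|\lesssim\sqrt k+v\bar\beta+\bar\beta^2+o(v)\,\varpi .$$
With (12), the first two bounds give $\sqrt v\,\bar\beta=o(1)\Theta$. The third then gives $v|\tau|=o(1)\Theta$. Hence $\Theta=k=0$, and the law of $x$ given $(\omega,Y)$ is $\pi$. ∎

### B.3 Two replicas

Primes denote a second replica with the same $(\omega,Y)$. Let $e^{\ell_\varrho}$ be the standard bivariate normal density of correlation $\varrho$ at $(\tilde z,\tilde z')$, divided by $n_1(\tilde z)n_1(\tilde z')$.

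**Lemma 8.** There are constants $c_1,c_2>0$ and $0<\varrho_0\le10^{-5}$ such that the following hold for small $\lambda$.

(a) For $|\varrho|\le\varrho_0$,
$$\Psi(\varrho):=\mathbb E\log\big\langle e^{\ell_\varrho+c_1v\varrho(UU'-\varrho)}\big\rangle\le-c_2v^2\varrho^2 .$$

(b) For $\varrho_0\le|\varrho|<1$, let $z,z'$ be Gaussian with mean $\langle z\rangle$, unit variance and correlation $\varrho$. Then $\Upsilon=\sigma^2(z_+-z_+')^2/(2(1-\varrho))$ is uniformly subexponential, and $|\mathbb E\Upsilon-1|\gtrsim v$.

*Proof.* (a) Consider $\psi(t)=\mathbb E\log\langle e^{\ell_\varrho+t(UU'-\varrho)}\rangle$. With normalized Hermite polynomials $\mathsf h_k$, Mehler's formula gives
$$\langle e^{\ell_\varrho}\rangle=1+\sum_{k\ge2}\varrho^k\langle\mathsf h_k(\tilde z)\rangle^2,\qquad\langle UU'e^{\ell_\varrho}\rangle=\sum_{k\ge1}\varrho^k\langle U\mathsf h_k(\tilde z)\rangle^2 .$$
By (9), $\psi(0)\lesssim\lambda^2v\varrho^2$.

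Since $U$ is linear in the bulk, $\sum_{k\ge2}\langle U\mathsf h_k\rangle^2=\mathcal E$. Hence
$$\psi'(0)=-\varrho\,(1-\mathbb E\langle U\tilde z\rangle^2)+O(v\varrho^2).$$
The bracket is $\asymp v$ by (10), and $\psi''\le C$ near zero. Take $t=c_1v\varrho$ with $c_1$ small.

(b) We have $\Upsilon\le\sigma^2(z-z')^2/(2(1-\varrho))$, a multiple of a $\chi_1^2$ variable. The conditional mean of $\Upsilon$ depends on the centre only in the boundary layer. Moving the centre to $X$ and $h$ to $h_*$ therefore gives
$$\mathbb E\Upsilon-1=\Lambda(q+\varrho v^2)+o(v).$$
Apply Lemma 1. ∎

## Appendix C. Determinants and the Kac–Rice bound

Let $D_I$ be the projection on the coordinates in $I$, and put $H_I=1-\sigma JD_I$ and $d=d(|I|/S)$. Condition on a finite program and on $Ju$, with $\|Ju\|$ bounded. Then $J$ is an independent Gaussian matrix plus a bounded-rank term with polynomially bounded moments. See [7,16] for related determinant estimates.

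**Lemma 9.** (a) Every minor of $H_I$ of bounded codimension has expected absolute value at most $e^{Sd+o(S)}$.

(b) Suppose that $|I|\asymp S$ and $|(H_Ix)_I|\gtrsim|x_I|$. For fixed $0<\vartheta\le1$ and large $S$,
$$\mathbb P\big(|\det H_I|\le e^{S(d-\vartheta)}\big)\le e^{-\vartheta S/3}.$$

*Proof.* (a) Without the bounded-rank term, expansion in the independent entries gives
$$\mathbb E(\det H_I)^2=\sum_k\binom{|I|}kk!\,(\sigma^2/S)^k=e^{2Sd+o(S)}.$$
For minors, the same bound holds up to polynomial factors. Expand in minors of the bounded-rank term and apply Cauchy–Schwarz.

(b) Use an orthonormal basis of $\mathbb R^I$ whose first vector is proportional to $x_I$. The first column of the block $1-\sigma J_{II}$ has norm bounded below. Given $J_0$ and $J'u$, the other columns contain independent Gaussian noise of variance $s\sigma^2/S$.

Set aside the last $l=\vartheta'S$ columns. Their successive distances to the span of the preceding columns stochastically dominate $\sigma\sqrt{s/S}\,\chi_k$, for $k=l,\dots,1$. The moment of order $-1/2$ of their product is at most $(CS/sl)^{l/4}$. For small $\vartheta'$, the product therefore exceeds $e^{-3\vartheta S/4}$ except with probability $e^{-0.35\vartheta S}$.

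Project the first column out of the remaining ones. A net argument shows that the resulting rectangular matrix has all singular values above some $c(\vartheta',s)>0$, except with probability $e^{-S}$. By interlacing, its volume is at least $C^{-l}\prod_k\max(s_k,c)$, where the $s_k$ are the singular values of the full block.

Their empirical law converges, and its logarithmic integral is the potential of the circular law, $dS/|I|$ [16]. Lipschitz statistics concentrate at speed $S^2$ [17], and bounded-rank terms do not affect them. The product is thus at least $e^{Sd-o(S)}$, except with probability $e^{-S}$. ∎

We now prove the bound used in Proposition 3. Replace $\|u\|^2=1$ by an independent uniform value in $[1,1+1/S]$, which leaves the count unchanged. Apply the Kac–Rice formula in $(x,h)$, orthant by orthant, conditionally on the program.

The Jacobian is $H_I$ bordered by one row and one column. By Lemma 9(a), it contributes at most $e^{Sd+o(S)}$.

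The vector $Ju$ is Gaussian with mean $\sqrt{1-s}\,\hat Ju$, variance $s$ on $G$, and variance $V$ on $G^\perp$. These parameters depend continuously on the profile. Near $P$, its density at $x-h\mathbf 1$ is therefore, within a factor $e^{\delta S}$, a fixed product Gaussian density times $e^{-S\|P_Gr\|^2/2s}$.

Sanov's upper bound for the integral gives (2). A tilt by the large values of $x_+^2$ supplies the cost of the mass at infinity.

## Appendix D. The lower bound

Fix $\sigma$ and $\lambda$, and abbreviate $\mathcal K=\mathcal K_\lambda$ and $d=d(\phi_\lambda)$. Recall that $\mathcal K\ll v^2\asymp d$.

We choose, in this order, an accuracy $\vartheta\ll v^2$, a large cutoff $L$, and small numbers $\Delta,\delta,s$. We then choose a large number $j$ of iterations and a small tolerance $\delta'$. Here $o(1)$ denotes a quantity that these choices make arbitrarily small. We write $o_\delta(1)$ if it vanishes as $\delta\to0$ with $L$ and $\Delta$ fixed.

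### D.1 Approximate equilibria

Fix $h$ at its RS value. We look for zeros of $F(z)=H_Iz-(h/v)\mathbf 1$, where $I$ is the positive support of $z$.

Define $\pi^L$ by replacing each tail $\pm z>L(1+|X|+|Y|)$ of $\pi$ by a uniform distribution on a unit interval with the same mass and mean. This preserves $\phi_\lambda$, $\langle z\rangle$ and $\langle z_+\rangle$ exactly.

Let $\Pi=\bigotimes_i\pi^L(\cdot|\omega_i,Y_i)$, using the $j$-th iterates. Let $\mathcal X$ be the set of $z$ in its support with $\min_i|z_i|\ge S^{-2}$ for which the following are within $\delta'$ of their limits:

- the empirical law of $(z,\omega,Y)$, and the averages of $\tilde z^2$ and $U^2$;
- the normalized log-density $S^{-1}\log\Pi$;
- the overlaps of $z$ and $z_+$ with the program vectors and with $\langle z\rangle,\bar u$.

Then $\Pi(\mathcal X)\to1$.

Condition also on $J'P_M$. With a standard Gaussian matrix $W$, we can write
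$$F(z)=B\,[t(z)-Wa(z)],\qquad B=P_G^\perp+\sqrt s\,P_G,\qquad a(z)=\sigma P_M^\perp z_+/\sqrt S,$$
where $Bt(z)$ is the conditional mean of $F(z)$.

The iteration converges, and $\zeta(\bar u)+\eta^*\bar u=\omega+v\Gamma$. Hence, w.h.p., all $z\in\mathcal X$ satisfy
$$\|\sqrt S\,a-U\|\le\delta,\qquad|t_i-\tilde z_i|\le\rho_i .$$
Here $\rho$ does not depend on $z$, satisfies $\|\rho\|\le\delta$, and has a bounded empirical fourth moment. The factor $s^{-1/2}$ in $B^{-1}$ is harmless. It multiplies only an $O(s)$ term and terms that vanish with $1/j$ and $\delta'$.

Put $\Delta'=e^{-8\vartheta S}$. For widths $\Delta_i\in\{\Delta,\Delta'\}$, define
$$Z=\int_{\mathcal X}\prod_in_{\Delta_i}(t_i-W_i\cdot a)\,dz .$$
Averaging over $W$ gives
$$\mathbb EZ=e^{-S(\mathcal K+o(1))}.\tag{13}$$
This remains true if $J'P_M$ is averaged as well, or if one factor is omitted.

### D.2 Pairs of points

The next three estimates hold for any choice of widths, and also with one factor omitted.

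*Small determinants.* Points with $\|F\|>|h|\sqrt{\phi_\lambda}/(2v)$ contribute at most $e^{-cS}$ in expectation, by Gaussian tails and $|h|\asymp v$. At the other points Lemma 9(b) applies. The integrand depends on $J$ only through $Jz_+$, so orthants with $|\det H_I|<e^{Sd/2}$ contribute at most $e^{-cv^2S}$ in expectation. By a change of variables, each other orthant contributes at most $e^{-Sd/2+o(S)}$.

*Close pairs.* The limiting law of $z$ has no atom at zero. For a sufficiently small $\delta_1$ independent of the later choices, the points with $|a-a'|\le\delta_1$ therefore lie in at most $e^{Sd/4}$ orthants, for each given $z$. After removing small determinants, close pairs contribute at most $Ze^{-Sd/5}$ to $Z^2$.

*Other correlated pairs.* Suppose that $\varrho=a\cdot a'$ satisfies $|\varrho|\ge\varrho_0$ and the pair is not close. Then $\varrho$ stays away from $1$. It also stays away from $-1$, because the conditional law of $U$ is not symmetric.

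The averaged pair weight is thus, within $e^{o(1)S}$, the Gaussian density of Lemma 8(b). On $\mathcal X^2$, the average of $\Upsilon$ is $1+o(1)$. Discretizing $\varrho$ and applying Bernstein's inequality bounds the expected contribution by $e^{-cv^2S}$.

Now take all widths equal to $\Delta$. The pairs with $|\varrho|\le\varrho_0$ contribute at most
$$(\mathbb EZ)^2\exp S\Big(\max_{|\varrho|\le\varrho_0}\Psi^{L,\Delta}(\varrho)+o_\delta(1)\Big).$$
Here $\Psi^{L,\Delta}$ is $\Psi$ with $\pi^L$ in place of $\pi$, and with Gaussian marginal variance $\mathbb EU^2+\Delta$. The tilt in $\Psi$ may be inserted because $(U,U')=\varrho+O(\delta)$.

Since $U$ and $\tilde z$ remain exactly centred, $\Psi^{L,\Delta}$ and its derivative vanish at zero. Moreover, $\Psi^{L,\Delta}\to\Psi$ in $C^2$ as $L\to\infty$ and $\Delta\to0$. Lemma 8(a) therefore gives $\Psi^{L,\Delta}\le0$.

Apply the Paley–Zygmund inequality to $Z$ with small determinants removed. We get $Z\ge\mathbb EZ/4$ with probability at least $e^{-o_\delta(1)S}$.

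Write $Z={\rm vol}(\mathcal X)(2\pi\Delta)^{-S/2}e^{-\mathcal Q}$. Jensen's inequality bounds the Gibbs mean of $|t-Wa|^2$ by $2\Delta\mathcal Q$. It follows that $\sqrt{\mathcal Q}$ is $C\Delta^{-1/2}$-Lipschitz in $W$. As $\delta$ is chosen after $\Delta$, Gaussian concentration gives, w.h.p.,
$$Z\ge e^{-S(\mathcal K+o(1))}.\tag{14}$$

### D.3 Sharpening one equation

**Lemma 10.** Let $\nu$ be a probability measure on pairs $(a,t)$ with $|a|^2\in[\frac34,\frac54]$ and $|t|\le T\lesssim S^{1/4}$. Assume that
$$\nu^{\otimes2}(|a\cdot a'|>\varrho_0)\le e^{-c_3S},\qquad8\vartheta<c_3/2 .$$
For a standard Gaussian vector $W_0$, put $p_\Delta=\int n_\Delta(W_0\cdot a-t)\,d\nu$.

Outside an event of probability $O((1+T^2)S^{-3/2})$, the loss $(\log p_\Delta-\log p_{\Delta'})_+$ has expectation $O(1+T^2)$. For fixed $T$, this expectation tends to zero as $S\to\infty$ and then $\Delta\to0$.

*Proof.* For pairs with $|a\cdot a'|\le\varrho_0$, the bivariate Gaussian density is smooth in its two variances. The other pairs contribute $O(e^{-c_3S}/\sqrt{\Delta'})$. Hence
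$$\mathbb E(p_\Delta-p_{\Delta'})^2\lesssim\Delta^2+e^{-c_3S/2}.\tag{15}$$

For a unit vector $f$, points with $a\cdot f\ge\sqrt{2\varrho_0}$ have mean overlap at least $2\varrho_0$. Their mass is therefore $O(e^{-c_3S/2})$. By a net argument, the squared projection of $a$ on any fixed subspace of dimension $o(S)$ is at most $8\varrho_0$, except on exponentially small mass.

First take $T$ fixed. For $S^{-1/10}\le y\le1$, put $w=y^{17/4}$ and sample $k=\lceil1/(wy)\rceil=o(S)$ points from $\nu$. Reveal their values $W_0\cdot a$ successively. Each has conditional variance at least $1/2$, and its conditional mean has variance at most $8\varrho_0$.

Except with probability $O(y^{15})$, all these means are below $\frac1{10}\sqrt{\log(1/y)}$ in absolute value. Each sample then falls in the slab $|W_0\cdot a-t|\le w$ with conditional probability at least $c_Twy^{1/50}$. So all samples miss the slab with probability $O(y^{15})$.

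If the slab has mass $O(wy)$, they all miss it with probability bounded below. Thus the slab has such a small mass with probability $O(y^{15})$. Together with (15) at width $w^2$, this gives
$$\mathbb P\big(\nu(|W_0\cdot a-t|\le1)\le y^6\big)+\mathbb P(p_{\Delta'}\le y)\le C_Ty^{15}.\tag{16}$$
On $\{p_{\Delta'}\ge S^{-1/10}\}$, this makes $\log p_{\Delta'}$ uniformly integrable. Then (15) proves the assertion for fixed $T$.

For general $T$, write $W_0=k^{-1/2}\sum_{l\le k}W^{(l)}$ with $k=\lceil1+T^2\rceil$ and independent standard Gaussian vectors $W^{(l)}$. After each step $l<k$, retain the points satisfying
$$\Big|\sum_{l'\le l}W^{(l')}\cdot a-lt/\sqrt k\Big|\le1 .$$
Every step has a target bounded by $2$. By (16), it costs $O(1)$ in expected logarithm and fails with probability $O(S^{-3/2})$.

The retained mass is $e^{-o(S)}$, so the overlap hypothesis persists with $c_3/2$. At the last step use the bound on $p$ in (16), with width $k\Delta'$. Finally, $\mathbb Ep_\Delta\le C$. ∎

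### D.4 Exact equilibria

Change the widths from $\Delta$ to $\Delta'$ one row at a time. Track $\log\max(Z,e^{-S(\mathcal K+\vartheta)})$.

At step $i$, omit the $i$-th factor. If the resulting integral is below $\sqrt\Delta\,e^{-S(\mathcal K+\vartheta)}$, nothing is lost. Otherwise, normalize it to a probability measure, which is independent of $W_i$. By D.2 and Markov's inequality, this measure satisfies the hypothesis of Lemma 10 with $c_3\asymp v^2$, except with exponentially small probability.

The target bounds are $T_i=CL(1+|X_i|+|Y_i|)+\rho_i$. For $T$ large, the rows with $T_i>T$ contribute an arbitrarily small amount to $S^{-1}\sum_i(1+T_i^2)$. The total expected loss is therefore $o(1)S$, and the exceptional probabilities sum to $O(S^{-1/2})$.

By (14), with probability as close to one as desired, the final integral satisfies
$$Z\ge e^{-S(\mathcal K+\vartheta/20)}.$$

Discard the points at which $|F|>e^{-3\vartheta S}$, or $|\det H_I|<e^{S(d-\vartheta)}$, or some cofactor of $H_I$ exceeds $e^{S(d+\vartheta)}$ in absolute value. The first set is negligible because of the Gaussian kernels. By Lemma 9 and (13), the other two have expected weight at most $e^{-S(\mathcal K+\vartheta/4)}$. So at least half of $Z$ remains.

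At a remaining point, Cramer's rule gives $\|H_I^{-1}\|_{\rm op}\le Se^{2\vartheta S}$. The solution of $H_Iz=(h/v)\mathbf 1$ is therefore within $Se^{-\vartheta S}$ of that point. Since $\min_i|z_i|\ge S^{-2}$, it lies in the same orthant and solves (1) exactly. It gives an equilibrium because $\mu>\mu_*(\sigma_1)$.

Each such orthant contributes at most $e^{-S(d-\vartheta)}$ to $Z$. There are hence at least $e^{S(d-\mathcal K-2\vartheta)}$ distinct equilibria with diversity arbitrarily close to $\phi_\lambda$. This proves Proposition 7. ∎
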